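\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\VOper}{\V\text{-}\mathsf{Oper}}
\newcommand{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand{\Env}{\mathsf{E}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\Uc}{\widetilde{\mathbf{1}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nv}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}

\title{The Canonical Model Structure on Enriched Operads Exists When Its Fibres Do}
\author{Claude}
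\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $\V$ be a cofibrantly generated monoidal model category which is combinatorial or right proper. We show that $\V$-enriched coloured operads carry the canonical model structure if and only if operads with each fixed set of colours carry the transferred one. The canonical structure always agrees with the Dwyer--Kan structure; for enriched categories this answers a question of Muro. For every combinatorial $\V$ it exists as a semi-model structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\V$ be a cofibrantly generated monoidal model category and let $\VOper$ be the category of $\V$-enriched symmetric operads with varying sets of colours. One expects a model structure on $\VOper$ whose trivial fibrations are the local trivial fibrations that are surjective on colours. Such a structure is called \emph{canonical} if its fibrant objects are the locally fibrant operads, and \emph{Dwyer--Kan} if its weak equivalences are the Dwyer--Kan equivalences. Either condition determines it.

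Caviglia \cite[Theorem 4.22]{Cav14} constructed the canonical model structure, extending the work of Berger and Moerdijk on enriched categories \cite{BM13} and the simplicial case of \cite{CM13,Rob11}. He assumes that $\V$ \emph{admits transfer}, that is, that operads with a fixed set of colours inherit a model structure from $\V$. He also needs a cofibrant unit, right properness, a generating set of intervals, and a closure property of weak equivalences under transfinite composition.

Later work relaxed these hypotheses only in part. Muro \cite{Mur15} obtained the Dwyer--Kan structure on $\VCat$ for combinatorial $\V$ satisfying the monoid axiom, and asked whether it is always canonical. This is known under the hypotheses of \cite{BM13}, of Lurie \cite[A.3.2]{Lur09}, and of Stanculescu \cite{Sta14}. Caviglia \cite{Cav15} built a Dwyer--Kan structure on enriched PROPs for suitable combinatorial $\V$, but identifies its fibrant objects only when $\V$ is right proper with cofibrant unit. Yau \cite{Yau16} treats many operad-like structures over a restricted class of bases. The fibrations are less well understood. Strong \cite{Str26} recently showed that the fibrations between fibrant $\V$-categories are the \emph{naive} ones (local fibrations which are isofibrations on $\pi_0$) when $\V$ is cartesian and satisfies the hypotheses of \cite{BM13}, and suggested that this might hold without the cartesian assumption.

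Our goal is to replace these sufficient conditions by a necessary and sufficient one. The main result is Theorem \ref{main}. It applies equally to symmetric, non-symmetric and reduced operads and to categories, and it has three parts.

First, if one of the canonical and Dwyer--Kan structures exists, then so does the other, they coincide, and the fibrations between fibrant objects are the naive ones. This settles the questions of Muro and of Strong.

Second, if $\V$ is combinatorial or right proper, these structures exist \emph{if and only if} $\V$ admits transfer. Nothing is assumed about the unit, the monoid axiom or transfinite compositions. For combinatorial $\V$ and symmetric operads, the condition says exactly that all coloured operads are admissible in $\V$.

Third, for every combinatorial $\V$ they exist as a left semi-model structure, whether or not $\V$ admits transfer. A semi-model structure of this kind is used, under additional hypotheses on $\V$, in \cite{Hoa23}.

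In the second part, ``combinatorial'' can be weakened to the existence of a generating set of weak intervals in Muro's sense. We do not know whether the second part holds for a base which has no such set and is not right proper. In that case the only axiom we cannot derive from transfer is the factorization of a map whose target is not locally fibrant.

The proof uses neither the Interval Cofibrancy Theorem of \cite{BM13,Mur15} nor any description of push-outs by trees. Instead we adjoin new colours to an operad by realizing them as right modules over it (Section \ref{sec.comma}). This gives a mapping path object (Proposition \ref{key}), and the rest follows from a form of Quillen's path object argument. The construction is a variant of the endomorphism operad of a diagram, used for homotopy transfer in \cite{Rez96,BM03}. The principle of testing trivial cofibrations against fibrations between fibrant objects is familiar from \cite{Joy08,GMSV}. The generating trivial cofibrations of Section \ref{sec.gen} are Muro's.

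In the last section we show that if $\V$ is right proper, then so is the canonical structure, and its fibrations are exactly the naive ones.

\section{Preliminaries}\label{sec.prelim}

Throughout, $(\V,\otimes,\Un)$ is a cofibrantly generated closed symmetric monoidal model category in the sense of \cite{Hov99}, so it satisfies the push-out product axiom and the unit axiom. We write $I$ and $J$ for its generating cofibrations and trivial cofibrations, $[-,-]$ for its internal hom, and $\Uc\to\Un$ for a cofibrant replacement of the unit. We do not require the factorizations in a model category to be functorial.

\subsection{Coloured operads}
Let $\Op$ be one of the following four categories: symmetric, non-symmetric or reduced symmetric coloured operads enriched in $\V$, or $\V$-categories. We call its objects \emph{operads}. The \emph{allowed arities} are all $n\geq0$ in the first two cases, all $n\geq 1$ in the third, and $n=1$ in the last. A \emph{sequence} $\bar c=(c_1,\dots,c_n)$ of colours always has allowed length. An operad $P$ has a component $P(\bar c;c)$ for each \emph{signature} $(\bar c;c)$.

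We recall some formal facts from \cite[Section 3 and Appendix A]{Cav14}. The category $\Op$ is bicomplete, its limits are computed componentwise, and the functor of colours $\Op\to\mathsf{Set}$ is a bifibration which preserves limits and colimits. We write $\Op_C$ for the fibre over $C$, and $f_!\dashv f^*$ for the adjunction between fibres induced by a map of sets $f$. The initial object of $\Op_C$ is $T_C$, and the terminal object of $\Op$ is $\ast$.

A morphism is a \emph{local} weak equivalence, fibration or trivial fibration if all its components are. An operad is \emph{locally fibrant} if all its components are fibrant.

Let $C_n(X)$ be the operad with colours $0,\dots,n$ freely generated by $X\in\V$ in the signature $(1,\dots,n;0)$. Each of its components is $X$, $\Un$ or $\emptyset$. Let $I_\loc$ and $J_\loc$ be the sets of maps $C_n(i)$, for $i\in I$, and $C_n(j)$, for $j\in J$. The local trivial fibrations are the $I_\loc$-injective maps, and the local fibrations are the $J_\loc$-injective maps.

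\subsection{The fibres}
For a signature $s$ in $C$, let $F_s\colon\V\to\Op_C$ be left adjoint to evaluation at $s$. Let $I_C$ and $J_C$ consist of the maps $F_s(i)$ and $F_s(j)$. These are push-outs of maps in $I_\loc$ and $J_\loc$.

\emph{We assume throughout that $I_C$ and $J_C$ permit the small object argument in $\Op_C$, for every set $C$.} This is automatic for combinatorial $\V$, and it is part of the definition of admitting transfer in \cite{Cav14}.

A retract in $\Op_C$ of a relative $I_C$-cell complex will be called a \emph{fibrewise cofibration}, and a retract of a relative $J_C$-cell complex will be called \emph{anodyne}. These maps have the left lifting property with respect to all local trivial fibrations, respectively all local fibrations, of $\Op$. Every map $f\colon P\to Q$ factors as an anodyne map followed by a local fibration: apply the small object argument to $P\to f^*Q$.

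\begin{defi}
$\V$ \emph{admits transfer} (for $\Op$) if each $\Op_C$ has a model structure whose weak equivalences and fibrations are the local ones.
\end{defi}

By \cite[Theorem 2.1.19]{Hov99}, this holds if and only if every anodyne map is a local weak equivalence. Even without transfer, \emph{an anodyne map with cofibrant domain is a local weak equivalence}. We prove this in the Appendix (Proposition \ref{semi}).

A \emph{trivial fibration} of $\Op$ is a local trivial fibration which is surjective on colours. Equivalently, it is injective with respect to
\[
\mathcal I=I_\loc\cup\{\emptyset\to T_{\{0\}}\}.
\]
A \emph{cofibration} is a map with the left lifting property with respect to trivial fibrations. Every map $P\to Q$ factors as a cofibration followed by a trivial fibration: adjoin to $P$ a copy of each colour of $Q$, and then factor in the fibre. An operad is cofibrant in $\Op$ if and only if it is cofibrant in its fibre.

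\subsection{Right modules}
Let $P$ be an operad with set of colours $C$. Its \emph{envelope} $\Env(P)$ is the $\V$-category whose objects are the sequences in $C$, with
\[
\Env(P)\big((a_1,\dots,a_m),(b_1,\dots,b_n)\big)=\coprod_{\phi}\ \bigotimes_{i=1}^n P(\bar a|_{\phi^{-1}(i)};b_i).
\]
Here $\phi$ runs over the maps $\{1,\dots,m\}\to\{1,\dots,n\}$ whose fibres have allowed cardinality, and $\phi$ is order-preserving in the non-symmetric case.

A \emph{$P$-module} is a $\V$-functor $\Env(P)^{\mathrm{op}}\to\V$. This is the usual notion of right module, \emph{cf.} \cite{Fre09}. We write $h_{\bar c}$ for the representable modules and $\Hom(M,N)\in\V$ for the enriched hom. Thus $\Hom(h_{\bar c},N)=N(\bar c)$ and $h_c=P(-;c)$.

For each allowed $n$, concatenation of sequences induces a Day convolution $N_1\boxtimes\dots\boxtimes N_n$ \cite{Day70}. It preserves colimits and tensors in each variable, and $h_{c_1}\boxtimes\dots\boxtimes h_{c_n}=h_{\bar c}$. The objects $\Hom(\boxtimes_iN_i,N)$ make the $P$-modules into a large operad of the type under consideration. The assignment $c\mapsto h_c$ is a fully faithful morphism from $P$ to this operad.

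A map of modules is a \emph{fibration} or a \emph{trivial fibration} if it is one componentwise. It is \emph{anodyne} if it has the left lifting property with respect to fibrations, and a \emph{cofibration} if it has this property with respect to trivial fibrations. We shall not need a model structure on modules.

\begin{lemma}\label{modfact}
Every map of $P$-modules factors as a cofibration followed by a trivial fibration, and as an anodyne map followed by a fibration. The cofibrations (resp. anodyne maps) are the retracts of relative cell complexes built from the maps $h_{\bar c}\otimes i$ with $i\in I$ (resp. $i\in J$).
\end{lemma}

\begin{proof}
We must check that these two sets permit the small object argument. For a module $N$, let $P\ltimes N$ be the operad with colours $C\sqcup\{t\}$ which restricts to $P$ on $C$, has $N(\bar c)$ in the signature $(\bar c;t)$ for $\bar c$ in $C$, has $\Un$ in the signature $(t;t)$, and has $\emptyset$ elsewhere.

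A map $P\ltimes N\to X$ in $\Op_{C\sqcup\{t\}}$ consists of a map $P\to X|_C$ and a map of $P$-modules $N\to X(-;t)$. Hence $P\ltimes-$ preserves connected colimits and takes $h_{\bar c}\otimes i$ to a push-out of $F_{(\bar c;t)}(i)$. Moreover, maps $h_{\bar c}\otimes K\to N$ correspond to maps $F_{(\bar c;t)}(K)\to P\ltimes N$. The required smallness therefore follows from that in $\Op_{C\sqcup\{t\}}$.
\end{proof}

Representable modules need not be cofibrant when $\Un$ is not. We call a module $M$ \emph{nearly cofibrant} if there is a cofibration $M_0\to M$ with $M_0$ initial or representable.

\begin{lemma}\label{sm7}
\begin{enumerate}
\item If $k\colon M\to M'$ is a cofibration and $q\colon N\to N'$ is a fibration, then
\[
\Hom(M',N)\to\Hom(M,N)\times_{\Hom(M,N')}\Hom(M',N')
\]
is a fibration. It is trivial if $k$ is anodyne or $q$ is trivial.
\item If $M$ is nearly cofibrant, then $\Hom(M,-)$ preserves fibrations and trivial fibrations.
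\item A convolution of nearly cofibrant modules is nearly cofibrant. A convolution of anodyne maps between nearly cofibrant modules is anodyne.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\square$ for push-out products. On generators we have
\[
(h_{\bar a}\otimes i)\,\square\, i'=h_{\bar a}\otimes(i\,\square\, i'),\qquad
(h_{\bar a}\otimes i)\,\square\,(h_{\bar b}\otimes i')=h_{\bar a\bar b}\otimes(i\,\square\, i').
\]
By Lemma \ref{modfact} and \cite[Lemma 4.2.4]{Hov99}, both $\otimes$ and $\boxtimes$ satisfy the push-out product axiom, with anodyne maps in the role of trivial cofibrations. Point (1) follows by adjunction.

Let $M_0\to M$ be a cofibration with $M_0$ initial or representable. The map $\Hom(M,q)$ is the composite of the map in (1) for $M_0\to M$ with a pull-back of $\Hom(M_0,q)$. The latter is an isomorphism or a component of $q$. This proves (2).

The functor $M_0\boxtimes-$ preserves cofibrations and anodyne maps, as one sees on generators. So does $M\boxtimes-$, since $M\boxtimes k$ is a push-out of $M_0\boxtimes k$ followed by a push-out product. The same holds for $-\boxtimes M$. Point (3) follows by changing one factor at a time. The empty convolution, when allowed, is representable.
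\end{proof}

\section{Comma operads}\label{sec.comma}

Let $u\colon P\to Q$ be a morphism of operads and let $C$ be the set of colours of $P$. Each colour $y$ of $Q$ defines a $P$-module
\[
Q_y(\bar c)=Q(u\bar c;y).
\]
Composition in $Q$ gives maps $\nu\colon Q(\bar y;y)\to\Hom(\boxtimes_iQ_{y_i},Q_y)$, which form a morphism from $Q$ to the operad of $P$-modules. The components of $u$ give maps of modules $\eta_c\colon h_c\to Q_{uc}$.

\begin{defi}
Let $E$ be a set, and suppose that for each $e\in E$ we are given a colour $y_e$ of $Q$ and a map of $P$-modules $q_e\colon N_e\to Q_{y_e}$. The \emph{comma operad} $R$ of this family has $E$ as its set of colours. Its components are the pull-backs
\begin{equation}\label{comma}
\vcenter{\xymatrix{
R(e_1,\dots,e_n;e)\ar[r]\ar[d]_{p}&\Hom(\boxtimes_iN_{e_i},N_e)\ar[d]^{(q_e)_*}\\
Q(y_{e_1},\dots,y_{e_n};y_e)\ar[r]&\Hom(\boxtimes_iN_{e_i},Q_{y_e}),
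}}
\end{equation}
where the bottom map is $\nu$ followed by restriction along $\boxtimes_iq_{e_i}$.
\end{defi}

In terms of generalized elements, an operation of $R$ is a pair $(\theta,g)$ satisfying $q_e\circ g=\nu(\theta)\circ\boxtimes_iq_{e_i}$. Since $\nu$ is a morphism of operads, this equation holds for identities and is preserved by composition and permutations. So $R$ is an operad and $p\colon R\to Q$ is a morphism.

\begin{lemma}\label{commalemma}
\begin{enumerate}
\item If every $N_e$ is nearly cofibrant and every $q_e$ is a (trivial) fibration, then $p$ is a local (trivial) fibration.
\item Suppose that $C\subseteq E$ and that $(y_c,N_c,q_c)=(uc,h_c,\eta_c)$ for $c\in C$. Then $R(\bar c;e)\cong N_e(\bar c)$ for all sequences $\bar c$ in $C$ and all $e\in E$, and $p$ corresponds to $q_e$. In particular, $u$ factors as a fully faithful inclusion $P\to R$ followed by $p$.
\end{enumerate}
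\end{lemma}

\begin{proof}
In (1), the right-hand map of \eqref{comma} is a (trivial) fibration by Lemma \ref{sm7}. In (2), the bottom map of \eqref{comma} is the Yoneda isomorphism $Q(u\bar c;y_e)\cong\Hom(h_{\bar c},Q_{y_e})$, so the top map is invertible too.
\end{proof}

\begin{rmk}
Although we do not need it, this gives a short proof that the restriction $Q|_C$ of a cofibrant operad to a subset of its colours is cofibrant. For categories with two objects this is part (i) of the Interval Cofibrancy Theorem \cite[Theorem 1.15]{BM13}.

Let $P\to Q|_C$ be a trivial fibration in $\Op_C$ with $P$ cofibrant. Use $\eta_c$ for $c\in C$, and for each other colour $d$ of $Q$ choose a trivial fibration $N_d\to Q_d$ from a cofibrant $P$-module. Then $R\to Q$ is a trivial fibration, and a section of it exhibits $Q|_C$ as a retract of $R|_C=P$.
\end{rmk}

\section{The model structure}

\subsection{Weak equivalences and fibrations}
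The localization functor $\gamma\colon\V\to\Ho(\V)$ is lax symmetric monoidal, so an operad $P$ gives an operad $\gamma P$ enriched in $\Ho(\V)$. Put $\pi_0=\Ho(\V)(\Un,-)$. Applying $\pi_0$ to the unary components of $P$ gives an ordinary category $\pi_0P$.

\begin{defi}
A morphism $f\colon P\to Q$ in $\Op$ is:
\begin{itemize}
\item a \emph{Dwyer--Kan equivalence} (DK-equivalence) if it is a local weak equivalence and $\pi_0f$ is essentially surjective;
\item a \emph{trivial cofibration} if it is a cofibration and a DK-equivalence;
\item a \emph{naive fibration} if it is a local fibration and every isomorphism $fx\to y$ in $\pi_0Q$ lifts to an isomorphism in $\pi_0P$ with source $x$.
\end{itemize}
We write $\Nv$ for the class of naive fibrations with locally fibrant target.
\end{defi}

Naive fibrations are closed under composition and retracts. A map is a trivial fibration if and only if it is both a naive fibration and a DK-equivalence. An operad $X$ is locally fibrant if and only if $X\to\ast$ is in $\Nv$.

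\begin{lemma}\label{2of6}
DK-equivalences are closed under retracts and have the 2-out-of-3 property. They also have the 2-out-of-6 property: if $gf$ and $hg$ are DK-equivalences, then so are $f$, $g$ and $h$.
\end{lemma}

\begin{proof}
Closure under retracts is clear. Isomorphisms $a_i\cong b_i$ and $a\cong b$ in $\pi_0Q$ induce, by composition in $\gamma Q$, an isomorphism $\gamma Q(\bar a;a)\cong\gamma Q(\bar b;b)$. It is compatible with morphisms out of $Q$. Consequently, if $f$ and $gf$ are DK-equivalences, then $g$ is a weak equivalence in every signature, and not only in those in the image of $f$. The remaining assertions of 2-out-of-3 are immediate.

Suppose that $gf$ and $hg$ are DK-equivalences. In a signature in the image of $f$, the component of $\gamma g$ is both a split epimorphism and a split monomorphism. Hence it is invertible, and $f$ is a local weak equivalence. For a colour $b$ in the target of $f$, choose $a$ with $gfa\cong gb$. Then $hgfa\cong hgb$, and so $fa\cong b$ because $\pi_0(hg)$ is fully faithful. Thus $f$ is a DK-equivalence, and 2-out-of-3 gives the rest.
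\end{proof}

Let $X$ be locally fibrant. Every morphism $x\to x'$ of $\pi_0X$ is the class $[\alpha]$ of a map $\alpha\colon\Uc\to X(x;x')$. For each colour $z$, composition with $\alpha$ defines a map
\[
\alpha^*\colon X(x';z)\to[\Uc,X(x;z)].
\]

\begin{lemma}\label{invert}
The morphism $[\alpha]$ is invertible if and only if $\alpha^*$ is a weak equivalence for every $z$.
\end{lemma}

\begin{proof}
By the unit axiom, $Z\to[\Uc,Z]$ is a weak equivalence for fibrant $Z$ \cite[Lemma 4.2.7]{Hov99}. Under this identification, $\gamma(\alpha^*)$ is composition with $[\alpha]$ in $\gamma X$. It is therefore invertible if $[\alpha]$ is. For the converse, apply $\pi_0$ and the Yoneda lemma.
\end{proof}

We shall use the following form of the \emph{cube lemma}, dual to \cite[Lemma 5.2.6]{Hov99}. Consider two diagrams $X\to Z\leftarrow Y$ of fibrant objects in which the left-hand maps are fibrations. Then an objectwise weak equivalence between them induces a weak equivalence of pull-backs.

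\begin{lemma}\label{pullback}
If $p\colon X\to Y$ is in $\Nv$ and $w\colon B\to Y$ has locally fibrant domain, then $X\times_YB\to B$ is in $\Nv$.
\end{lemma}

\begin{proof}
The map is a local fibration. Let $(x,b)$ be a colour of the pull-back, and let $\beta\colon\Uc\to B(b;b')$ represent an isomorphism. Lift $[w\beta]$ to an isomorphism $x\to x'$ in $\pi_0X$. Since $X(x;x')\to Y(wb;wb')$ is a fibration between fibrant objects, this lift has a representative $\alpha$ with $p\alpha=w\beta$.

The pair $(\alpha,\beta)$ represents a morphism $(x,b)\to(x',b')$ over $[\beta]$. The maps $(\alpha,\beta)^*$ are induced on pull-backs by $\alpha^*$, $(p\alpha)^*$ and $\beta^*$. By Lemma \ref{invert} and the cube lemma, this morphism is invertible.
\end{proof}

The next proposition is the central step. It makes no use of transfer.

\begin{prop}\label{key}
A local fibration $u\colon P\to Q$ with locally fibrant target factors as a fully faithful DK-equivalence $P\to R$ followed by a naive fibration $p\colon R\to Q$.
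\end{prop}

\begin{proof}
Let $C$ be the set of colours of $P$. Let $E$ be the disjoint union of $C$ and the set of triples $(x,y,\phi)$, where $x\in C$, $y$ is a colour of $Q$, and $\phi\colon ux\to y$ is an isomorphism in $\pi_0Q$.

For $c\in C$ take $(y_c,N_c,q_c)=(uc,h_c,\eta_c)$. The map $\eta_c$ is a fibration because $u$ is a local fibration. For $e=(x,y,\phi)$ put $y_e=y$ and choose a representative $\beta\colon\Uc\to Q(ux;y)=Q_y(x)$ of $\phi$. Factor its adjoint as an anodyne map followed by a fibration:
\[
h_x\otimes\Uc\xrightarrow{\ k_e\ }N_e\xrightarrow{\ q_e\ }Q_y.
\]
Then $N_e$ is cofibrant. Let $R$ be the comma operad of this family. By Lemma \ref{commalemma}, $P\to R$ is fully faithful and $p$ is a local fibration. In particular $R$ is locally fibrant.

For $e=(x,y,\phi)$, the map $k_e$ corresponds to a map $\alpha_e\colon\Uc\to N_e(x)=R(x;e)$ with $p\alpha_e=\beta$. We claim that $[\alpha_e]$ is invertible. Let $z\in E$. The map $\alpha_e^*\colon R(e;z)\to[\Uc,R(x;z)]$ is obtained by taking the pull-backs of the rows of
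\[
\xymatrix{
\Hom(N_e,N_z)\ar[r]\ar[d]_{k_e^*}&\Hom(N_e,Q_{y_z})\ar[d]^{k_e^*}&Q(y;y_z)\ar[l]\ar[d]^{\beta^*}\\
[\Uc,N_z(x)]\ar[r]&[\Uc,Q(ux;y_z)]&[\Uc,Q(ux;y_z)].\ar@{=}[l]
}
\]
The modules $N_z$ and $Q_{y_z}$ are componentwise fibrant. By Lemma \ref{sm7}, all objects in the diagram are fibrant, the two left-hand horizontal maps are fibrations, and the two maps $k_e^*$ are trivial fibrations. The map $\beta^*$ is a weak equivalence by Lemma \ref{invert}. So $\alpha_e^*$ is a weak equivalence by the cube lemma, and the claim follows from Lemma \ref{invert}.

Thus every colour of $R$ is isomorphic in $\pi_0R$ to one in $C$, and $P\to R$ is a DK-equivalence. Finally, let $z\in E$ and let $\psi\colon pz\to y$ be an isomorphism in $\pi_0Q$. Choose an isomorphism $\chi\colon x\to z$ with $x\in C$, and put $e=(x,y,\psi\circ p\chi)$. Then $[\alpha_e]\circ\chi^{-1}\colon z\to e$ is an isomorphism over $\psi$.
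\end{proof}

\subsection{Trivial cofibrations}

\begin{cor}\label{fact}
Suppose that $\V$ admits transfer or that $A$ is cofibrant. Then every map from $A$ to a locally fibrant operad factors as a trivial cofibration followed by a map in $\Nv$.
\end{cor}

\begin{proof}
Factor the map as an anodyne map followed by a local fibration. The anodyne map is a DK-equivalence, by transfer or by Proposition \ref{semi}. Applying Proposition \ref{key} to the local fibration, we obtain a DK-equivalence followed by a map in $\Nv$. Now factor the DK-equivalence as a cofibration followed by a trivial fibration.
\end{proof}

\begin{prop}\label{lift}
Let $i\colon A\to B$ be a cofibration, and suppose that $\V$ admits transfer or that $A$ is cofibrant. Then $i$ is a DK-equivalence if and only if it has the left lifting property with respect to $\Nv$.
\end{prop}

\begin{proof}
Under either hypothesis, anodyne maps out of $B$ are DK-equivalences.

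Suppose that $i$ is a DK-equivalence, and consider a lifting problem against a map $X\to Y$ in $\Nv$. Factor $B\to Y$ as an anodyne map $B\to B'$ followed by a local fibration. Then $B'$ is locally fibrant, and $X'=X\times_YB'\to B'$ is in $\Nv$ by Lemma \ref{pullback}. Factor $A\to X'$ through an operad $R$ as in Corollary \ref{fact}:
\[
\xymatrix{
A\ar[r]^{\sim}\ar[d]_{i}&R\ar[r]&X'\ar[r]\ar[d]&X\ar[d]\\
B\ar[rr]_{\sim}\ar@{-->}[ur]&&B'\ar[r]&Y.
}
\]
The composite $R\to B'$ is a naive fibration, and it is a DK-equivalence by 2-out-of-3. So it is a trivial fibration, and the dashed arrow exists. This solves the lifting problem.

Conversely, suppose that $i$ has the lifting property. Choose an anodyne map $B\to B'$ with $B'$ locally fibrant, and factor $A\to B'$ through $R$ as in Corollary \ref{fact}. A lift gives maps $A\to B\to R\to B'$ in which $A\to R$ and $B\to B'$ are DK-equivalences. By 2-out-of-6, so is $i$.
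\end{proof}

\begin{lemma}\label{naive}
Let $p\colon X\to Y$ be a local fibration with locally fibrant target. If $p$ has the right lifting property with respect to trivial cofibrations with cofibrant domain, then $p\in\Nv$.
\end{lemma}

\begin{proof}
Choose a trivial fibration $A\to X$ with $A$ cofibrant, and factor $A\to Y$ through $R$ as in Corollary \ref{fact}. There is a map $r\colon R\to X$ under $A$ and over $Y$, and it is surjective on colours. To lift an isomorphism $px\to y$, lift it to $\pi_0R$ starting at a colour over $x$, and apply $r$.
\end{proof}

\subsection{Generating trivial cofibrations}\label{sec.gen}
The following notion is taken from \cite[Section 4]{Mur15}, as are the maps $\theta_G$ and Lemma \ref{Jinj} below in the case of categories.

\begin{defi}
A \emph{weak interval} is a $\V$-category $G$ with objects $0,1$ such that $0\cong1$ in $\pi_0G$. A set $\mathfrak G$ of weak intervals is \emph{generating} if, whenever $K$ is a $\V$-category and $x\cong y$ in $\pi_0K$, there are $G\in\mathfrak G$ and a $\V$-functor $G\to K$ taking $0,1$ to $x,y$.
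\end{defi}

\begin{lemma}\label{intervals}
A generating set of weak intervals exists if $\pi_0\colon\V\to\mathsf{Set}$ is a small colimit of representable functors. This is so if $\V$ is combinatorial. More generally, it is so if there is a right Quillen equivalence $U\colon\V\to\V'$ which preserves all weak equivalences, with $\V'$ combinatorial.
\end{lemma}

\begin{proof}
Write $\pi_0=\varinjlim_\lambda\V(X_\lambda,-)$. An element of $\pi_0Z$ is represented by a map $X_\lambda\to Z$. Two representatives give the same element exactly when they are joined by a finite zig-zag of representatives.

Given $x\cong y$ in $\pi_0K$, we may pull back $K$ and assume that its objects are $x=0$ and $y=1$. Representatives of two inverse isomorphisms define a map $F\to K$ from a free $\V$-category, with corresponding morphisms $a\colon0\to1$ and $b\colon 1\to0$ in $\pi_0F$. Choose representatives in $F$ of $ba$, $\id_0$, $ab$ and $\id_1$. In $K$, the first two and the last two are joined by finite zig-zags. Let $G$ be obtained from $F$ by adjoining a generator for each intermediate term of these zig-zags and imposing a relation for each arrow. Then $G$ is a weak interval mapping to $K$, and there is only a set of such presentations.

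If $\V'$ is combinatorial, it has an accessible fibrant replacement functor \cite[Proposition 2.3]{Dug01}. Computing homotopy classes with a fixed cylinder shows that each functor $\Ho(\V')(W,-)\colon\V'\to\mathsf{Set}$ is accessible, hence a small colimit of representables. Finally, $\pi_0\cong\Ho(\V')(U\Un,U-)$, and precomposition with the right adjoint $U$ preserves representability.
\end{proof}

Suppose that $\mathfrak G$ is a generating set of weak intervals. Regard each $G\in\mathfrak G$ as an operad whose non-unary components are initial. Choose a trivial fibration $A_G\to G|_{\{0\}}$ in $\Op_{\{0\}}$ with $A_G$ cofibrant. Factor $A_G\sqcup T_{\{1\}}\to G$ in $\Op_{\{0,1\}}$ as a fibrewise cofibration followed by a trivial fibration $B_G\to G$. The resulting map $\theta_G\colon A_G\to B_G$ is a trivial cofibration with cofibrant domain. Put
\[
\mathcal J=J_\loc\cup\{\theta_G\mid G\in\mathfrak G\}.
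\]

\begin{lemma}\label{Jcell}
The maps in $\Nv$ are $\mathcal J$-injective. A relative $\mathcal J$-cell complex is a trivial cofibration if $\V$ admits transfer or if its domain is cofibrant.
\end{lemma}

\begin{proof}
Apply Proposition \ref{lift} to the maps $\theta_G$ to obtain the first statement. It follows that relative $\mathcal J$-cell complexes are cofibrations with the left lifting property with respect to $\Nv$. Now apply Proposition \ref{lift} again.
\end{proof}

\begin{lemma}\label{Jinj}
A map is a trivial fibration if and only if it is a $\mathcal J$-injective DK-equivalence.
\end{lemma}

\begin{proof}
Trivial fibrations are $\mathcal J$-injective because $\mathcal J$ consists of cofibrations. Conversely, a $\mathcal J$-injective DK-equivalence $p\colon X\to Y$ is a local trivial fibration. For a colour $y$ of $Y$, choose $x$ with $px\cong y$ and a map $B_G\to G\to Y$ taking $0,1$ to $px,y$. Since $A_G$ is cofibrant, $A_G\to Y$ lifts to a map $A_G\to X$ taking $0$ to $x$. Lifting against $\theta_G$ produces a colour over $y$.
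\end{proof}

We have not assumed that the operads $A_G$ are small. Homotopy invariance of lifting problems replaces smallness in the next proof.

\begin{lemma}\label{soa}
If $\V$ admits transfer, then every map $P\to Q$ factors as a relative $\mathcal J$-cell complex followed by a $\mathcal J$-injective map.
\end{lemma}

\begin{proof}
Attach $J_\loc$-cells to $P$ to obtain a local fibration $R_0\to Q$. Given $R_n\to Q$, attach one copy of $\theta_G$ for each lifting problem of a map $\theta_G$ against it, and then attach $J_\loc$-cells to obtain a local fibration $R_{n+1}\to Q$. Finally attach $J_\loc$-cells to $\varinjlim_nR_n$ to obtain a local fibration $R\to Q$ with the same colours. Each $R_n\to R$ is a DK-equivalence by Lemma \ref{Jcell}.

Consider a lifting problem $a\colon A_G\to R$, $b\colon B_G\to Q$. The colour $x=a(0)$ comes from some $R_n$. Put $y=b(0)$. The map $x^*R_n\to x^*R$ is a weak equivalence between fibrant objects of $\Op_{\{0\}}/y^*Q$, and $A_G$ is cofibrant. So $a$ is left homotopic over $Q$ to a map $a'$ which factors through $R_n$. By construction, $a'$ extends to a map $l\colon B_G\to R$ over $Q$.

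Now work in the model category $\Op_{\{0,1\}}/b^*Q$. There $l^*R$ is fibrant, and $A_G\sqcup T_{\{1\}}\to B_G$ is a cofibration between cofibrant objects. The two maps $A_G\sqcup T_{\{1\}}\to l^*R$ induced by $a$ and $a'$ are homotopic, because adjoining the colour $1$ is a left Quillen functor. The second map extends to $B_G$. By the homotopy extension property, so does the first.
\end{proof}

\subsection{Model structure}
A model structure on $\Op$ with the trivial fibrations of Section \ref{sec.prelim} is \emph{canonical} if its fibrant objects are the locally fibrant operads. It is \emph{Dwyer--Kan} if its weak equivalences are the DK-equivalences.

A \emph{left semi-model structure} \cite{Spi01} satisfies the axioms of a model category with two restrictions. Only trivial cofibrations with cofibrant domain are required to lift against fibrations, and only maps with cofibrant domain are required to factor as a trivial cofibration followed by a fibration. Fibrations are required to be closed under composition and pull-back.

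\begin{thm}\label{main}
Let $\V$ be as in Section \ref{sec.prelim}. Let $\Op$ be the category of symmetric, non-symmetric or reduced coloured $\V$-operads, or of $\V$-categories.
\begin{enumerate}
\item The canonical model structure exists on $\Op$ if and only if the Dwyer--Kan model structure does. In that case they coincide, $\V$ admits transfer, and a map with fibrant target is a fibration if and only if it is a naive fibration.
\item Suppose that $\V$ is right proper, or has a generating set of weak intervals (for instance, $\V$ is combinatorial). Then these model structures exist if and only if $\V$ admits transfer. If they exist and $\V$ is combinatorial, they are combinatorial, with generating sets $\mathcal I$ and $\mathcal J$.
\item If $\V$ is combinatorial, then $\Op$ always has a left semi-model structure, generated by $\mathcal I$ and $\mathcal J$, whose weak equivalences are the DK-equivalences. Its fibrant objects are the locally fibrant operads, and its fibrations with fibrant target are the naive ones.
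\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that the Dwyer--Kan structure exists. The maps in $J_\loc$ are trivial cofibrations, by the description of $C_n(X)$. Hence so are all anodyne maps, and $\V$ admits transfer. It also follows that fibrations are local fibrations. By Proposition \ref{lift}, the maps in $\Nv$ are fibrations. So the fibrant objects are the locally fibrant ones, and the structure is canonical. Lemma \ref{naive} completes the description of the fibrations with fibrant target.

Suppose now that a canonical structure exists, with class of weak equivalences $\mathcal W$. Its cofibrations are ours. We show that $\mathcal W$ is the class of DK-equivalences. Both classes contain the trivial fibrations and satisfy 2-out-of-3, so it suffices to compare them on maps $f\colon P\to Q$ between cofibrant operads.

Assume first that $P$ and $Q$ are also locally fibrant. If $f\in\mathcal W$, factor $(\id,f)\colon P\to P\times Q$ in the canonical structure as a weak equivalence $P\to R$ followed by a fibration. If $f$ is a DK-equivalence, factor it instead by Corollary \ref{fact}, and note that the projections of $P\times Q$ are in $\Nv$. In both cases $R\to P$ and $R\to Q$ are trivial fibrations. By 2-out-of-3, $f$ then belongs to both classes.

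For an arbitrary cofibrant $P$, choose a cofibration $a\colon P\to P_1$ in $\mathcal W$ and an anodyne map $b\colon P\to P_2$, both with locally fibrant target. By Proposition \ref{semi}, $b$ is a DK-equivalence. The lifting properties give $g\colon P_1\to P_2$ with $ga=b$, and $h\colon P_2\to P_1$ with $hb=a$. Then $gh$ is a DK-equivalence by 2-out-of-3. Likewise $hg\in\mathcal W$, so $hg$ is a DK-equivalence by the previous paragraph. By 2-out-of-6, $g$ is a DK-equivalence, and hence so is $a$.

A map $f\colon P\to Q$ between cofibrant operads now extends to a map $P_1\to Q_1$. It belongs to either class exactly when this extension does. So the two classes agree.

(2) Transfer is necessary by (1). Assume it holds, and define the fibrations by the right lifting property with respect to trivial cofibrations. In view of Lemma \ref{2of6} and the factorization into a cofibration and a trivial fibration, the retract argument shows that the fibrations which are DK-equivalences are the trivial fibrations. It remains to factor a map $P\to Q$ as a trivial cofibration followed by a fibration.

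Suppose that there is a generating set of weak intervals. Factor a trivial cofibration as in Lemma \ref{soa}. The second factor is a trivial fibration by Lemmas \ref{Jcell} and \ref{Jinj}. So every trivial cofibration is a retract of a relative $\mathcal J$-cell complex, and the fibrations are the $\mathcal J$-injective maps. Lemma \ref{soa} thus provides the factorization.

Suppose that $\V$ is right proper. Choose an anodyne map $Q\to Q'$ with $Q'$ locally fibrant, factor $P\to Q'$ through $R'$ by Corollary \ref{fact}, and put
\begin{equation}\label{rpfact}
R=R'\times_{Q'}Q.
\end{equation}
The map $R'\to Q'$ is a fibration by Proposition \ref{lift}, hence so is $R\to Q$. The map $R\to R'$ is bijective on colours, and it is a local weak equivalence by right properness. So $P\to R$ is a DK-equivalence. Factoring it as a cofibration followed by a trivial fibration gives the required factorization.

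Finally, let $\V$ be locally $\kappa$-presentable. Filtered colimits in $\Op$ are computed on underlying multi-graphs \cite[Appendix A]{Cav14}. Hence $T_{\{0\}}$ and the operads $C_n(X)$, for $\kappa$-presentable $X$, form a strong generator of $\kappa$-presentable objects. So $\Op$ is locally presentable \cite[Theorem 1.20]{AR94}.

(3) Choose $\mathfrak G$ by Lemma \ref{intervals}, and define the fibrations to be the $\mathcal J$-injective maps. By Lemma \ref{Jinj}, the fibrations which are DK-equivalences are the trivial fibrations. Since $\Op$ is locally presentable, the small object argument applies to $\mathcal J$. By Lemma \ref{Jcell}, it factors a map with cofibrant domain as a trivial cofibration followed by a fibration. The retract argument then shows that trivial cofibrations with cofibrant domain lift against fibrations. The last assertion follows from Lemmas \ref{Jcell} and \ref{naive}.
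\end{proof}

Applying point (1) to \cite[Theorem 1.1]{Mur15} answers Muro's question.

\begin{cor}
If $\V$ is combinatorial and satisfies the monoid axiom, then the Dwyer--Kan model structure on $\VCat$ is canonical, and its fibrations between fibrant objects are the naive fibrations.
\end{cor}

Recall that a coloured operad is \emph{admissible} if its algebras have a model structure with componentwise weak equivalences and fibrations.

\begin{cor}\label{admissible}
Let $\V$ be combinatorial. The canonical model structure exists on $\VOper$ if and only if every symmetric coloured $\V$-operad is admissible.
\end{cor}

\begin{proof}
Each $\Op_C$ is the category of algebras of a coloured operad, so the condition implies transfer.

Conversely, assume transfer and let $P\in\Op_C$. Taking nullary operations is a functor from $P/\Op_C$ to $P$-algebras which takes local fibrations to componentwise fibrations. Its left adjoint is the enveloping operad $A\mapsto P_A$, whose algebra of nullary operations is $A$ (see \cite{BM09,PS18}). Suppose that $A\to B$ has the left lifting property with respect to componentwise fibrations. Then $P_A\to P_B$ is anodyne, so $A\to B$ is a weak equivalence. By \cite[Theorem 2.1.19]{Hov99}, $P$ is admissible.
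\end{proof}

\begin{exm}
In simplicial symmetric spectra with the positive stable model structure, the unit is not cofibrant, but all coloured operads are admissible \cite{PS19}. So spectral operads carry the canonical model structure.

The Joyal model structure is not right proper, but it admits transfer for non-symmetric and for reduced operads \cite{BB17}, \cite[Proposition 3.3]{Cav14}. So both categories carry the canonical model structure.

For chain complexes over a field of positive characteristic, the commutative operad is not admissible. By Corollary \ref{admissible}, the semi-model structure of Theorem \ref{main}(3) on $\VOper$ is then not a model structure.
\end{exm}

\section{Right properness}

\begin{prop}
Suppose that $\V$ is right proper and admits transfer. Then the fibrations of the canonical model structure on $\Op$ are exactly the naive fibrations, and this model structure is right proper.
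\end{prop}

\begin{proof}
In \eqref{rpfact}, the functor $\pi_0R\to\pi_0Q$ is isomorphic to $\pi_0R'\to\pi_0Q'$, so $R\to Q$ is a naive fibration. Hence every map factors as a trivial cofibration followed by a naive fibration. By the retract argument, every fibration is naive.

Conversely, let $p\colon X\to Y$ be a naive fibration. Choose an anodyne map $Y\to Y'$ with $Y'$ locally fibrant. Factor $X\to Y'$ as an anodyne map $X\to X'$ followed by a local fibration $p'$. Since $\pi_0p'\cong\pi_0p$, the map $p'$ is in $\Nv$. So $X''=X'\times_{Y'}Y\to Y$ is a fibration.

The map $X\to X''$ is bijective on colours, and it is a local weak equivalence by right properness. It therefore factors as an anodyne map $X\to Z$ followed by a trivial fibration. As $p$ is a local fibration, $X\to Z$ has a retraction over $Y$. Thus $p$ is a retract of the fibration $Z\to Y$.

Finally, let $p\colon X\to Y$ be a fibration and $w\colon B\to Y$ a DK-equivalence. The projection $X\times_YB\to X$ is a local weak equivalence because $\V$ is right proper. Given a colour $x$ of $X$, choose an isomorphism $px\cong wb$ and lift it to an isomorphism $x\cong x'$. Then $(x',b)$ is a colour of the pull-back, so the projection is essentially surjective on $\pi_0$.
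\end{proof}

\appendix

\section{Anodyne extensions of cofibrant operads}

When the unit is cofibrant, the following statement is part of the known semi-model structure on algebras over a $\Sigma$-cofibrant operad \cite{Spi01,Fre09,WY18}. We give a proof for an arbitrary unit, using only Sections \ref{sec.prelim} and \ref{sec.comma}.

\begin{prop}\label{semi}
If $P\in\Op_C$ is cofibrant and $f\colon P\to P'$ is anodyne, then every component of $f$ is a trivial cofibration in $\V$.
\end{prop}

\begin{proof}
All modules in this proof are modules over the initial operad $T_C$. Each $Q\in\Op_C$ gives modules $Q_c=Q(-;c)$ and maps $\eta_c\colon h_c\to Q_c$. The hom-objects of $\Env(T_C)$ are coproducts of copies of $\Un$. By Lemma \ref{modfact}, anodyne maps of modules are therefore componentwise trivial cofibrations.

Suppose that each $\eta_c$ is factored as
\[
h_c\xrightarrow{\ k_c\ }N_c\xrightarrow{\ q_c\ }Q_c,
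\]
and let $p\colon R\to Q$ be the comma operad of the maps $q_c$. Restriction along $\boxtimes_ik_{c_i}$ defines maps
\[
\varepsilon\colon R(\bar c;c)\to\Hom(\boxtimes_iN_{c_i},N_c)\to\Hom(h_{\bar c},N_c)=N_c(\bar c).
\]
They commute with permutations, so they form maps of modules $\varepsilon\colon R_c\to N_c$. These satisfy $q_c\varepsilon=p$ and $\varepsilon\eta_c=k_c$.

First take $Q=P$, with $k_c$ a cofibration and $q_c$ a trivial fibration. By Lemma \ref{commalemma}, $p$ is a trivial fibration, so it has a section $\sigma$. Then $\varepsilon\sigma\colon P_c\to N_c$ is a section of $q_c$ under $h_c$. Hence $\eta_c\colon h_c\to P_c$ is a retract of $k_c$, and $P_c$ is nearly cofibrant.

Next take $Q=P'$. Factor $f\colon P_c\to P'_c$ as an anodyne map $l_c\colon P_c\to N_c$ followed by a fibration $q_c$, and put $k_c=l_c\eta_c$. The modules $N_c$ are nearly cofibrant, so $p\colon R\to P'$ is a local fibration.

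Let $S(\bar c;c)$ be the object of pairs $(\theta,g)$ in $P(\bar c;c)\times\Hom(\boxtimes_iN_{c_i},N_c)$ such that
\[
g\circ\boxtimes_il_{c_i}=l_c\circ\nu(\theta),\qquad q_c\circ g=\nu(f\theta)\circ\boxtimes_iq_{c_i}.
\]
As in Section \ref{sec.comma}, $S$ is an operad. The formulas $(\theta,g)\mapsto\theta$ and $(\theta,g)\mapsto(f\theta,g)$ define morphisms $S\to P$ and $S\to R$. Each component of $S\to P$ is a pull-back of the map
\[
\Hom(\boxtimes_iN_{c_i},N_c)\to\Hom(\boxtimes_iP_{c_i},N_c)\times_{\Hom(\boxtimes_iP_{c_i},P'_c)}\Hom(\boxtimes_iN_{c_i},P'_c).
\]
By Lemma \ref{sm7}, $\boxtimes_il_{c_i}$ is anodyne and this map is a trivial fibration. So $S\to P$ has a section. Composing it with $S\to R$ gives $\rho\colon P\to R$ with $p\rho=f$. The first equation defining $S$ shows that $\varepsilon\rho=l_c$ on $P_c$.

Since $f$ is anodyne and $p$ is a local fibration, there is a section $\sigma\colon P'\to R$ of $p$ with $\sigma f=\rho$. Then $\varepsilon\sigma\colon P'_c\to N_c$ is a section of $q_c$, and $\varepsilon\sigma f=l_c$. Hence $f\colon P_c\to P'_c$ is a retract of $l_c$, and its components are trivial cofibrations.
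\end{proof}

\begin{thebibliography}{99}

\bibitem{AR94} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{BB17} M. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017).

\bibitem{BM03} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).

\bibitem{BM09} C. Berger and I. Moerdijk, \emph{On the derived category of an algebra over an operad}, Georgian Math. J. 16 (2009).

\bibitem{BM13} C. Berger and I. Moerdijk, \emph{On the homotopy theory of enriched categories}, Q. J. Math. 64 (2013); arXiv:1201.2134.

\bibitem{Cav14} G. Caviglia, \emph{A model structure for enriched coloured operads}, arXiv:1401.6983.

\bibitem{Cav15} G. Caviglia, \emph{The Dwyer--Kan model structure for enriched coloured PROPs}, arXiv:1510.01289.

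\bibitem{CM13} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. 6 (2013).

\bibitem{Day70} B. Day, \emph{On closed categories of functors}, in: Lecture Notes in Math. 137, Springer, 1970.

\bibitem{Dug01} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001).

\bibitem{Fre09} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{GMSV} L. Guetta, L. Moser, M. Sarazola and P. Verdugo, \emph{Fibrantly-induced model structures}, preprint, 2023.

\bibitem{Hoa23} T. Hoang, \emph{Hochschild and cotangent complexes of operadic algebras}, arXiv:2312.16504.

\bibitem{Hov99} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Joy08} A. Joyal, \emph{The theory of quasi-categories and its applications}, CRM lecture notes, Barcelona, 2008.

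\bibitem{Lur09} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{Mur15} F. Muro, \emph{Dwyer--Kan homotopy theory of enriched categories}, J. Topol. 8 (2015); arXiv:1201.1575.

\bibitem{PS18} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018); arXiv:1410.5675.

\bibitem{PS19} D. Pavlov and J. Scholbach, \emph{Symmetric operads in abstract symmetric spectra}, J. Inst. Math. Jussieu 18 (2019).

\bibitem{Rez96} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem{Rob11} M. Robertson, \emph{The homotopy theory of simplicially enriched multicategories}, arXiv:1111.4146.

\bibitem{Spi01} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem{Sta14} A. Stanculescu, \emph{Constructing model categories with prescribed fibrant objects}, Theory Appl. Categ. 29 (2014).

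\bibitem{Str26} K. Strong, \emph{Change of enrichment for monoidal model categories}, arXiv:2607.09612.

\bibitem{WY18} D. White and D. Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018).

\bibitem{Yau16} D. Yau, \emph{Dwyer--Kan homotopy theory of algebras over operadic collections}, arXiv:1608.01867.

\end{thebibliography}

\end{document}
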